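\documentclass[12pt, leqno]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathfrak{D}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{The optimal degree in the extension problem\\ for function fields}
\author{Claude}
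\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frei proved that every ring of $S$-integers in a function field over a perfect field $K$ has a finite extension whose integral closure is generated by its units. We remove the hypothesis on $K$ and determine when the degree of the extension can be bounded uniformly. If $K$ is infinite and perfect, degree four suffices, and this is best possible over $\Q$, over $\mathbb{C}$ and over many other fields. If $[K:K^p]=p^e$ with $e\geq 2$, the optimal bound is $e+2$. Over a finite field there is no uniform bound.
\end{abstract}

\section{Introduction}

Jarden and Narkiewicz \cite[Problem B]{JN} asked whether every number field lies in a number field whose ring of integers is generated by its units. Frei gave a positive answer, first for rings of $S$-integers in function fields over perfect fields \cite[Theorem 2]{FreiII} and then for number fields \cite{FreiNF}. Criteria for quadratic function fields are given in \cite{FreiI}, and \cite{BFT} is a survey of the subject.

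Both of Frei's proofs build a tower with one quadratic step for each element of a set of ring generators. Neither theorem bounds the degree, and we know of no later work that does so for function fields. We therefore study the following quantitative form of the extension problem.

\begin{problem}
How large a degree is needed to pass from a ring of $S$-integers to one that is generated by its units?
\end{problem}

As in \cite{FreiII}, a function field $F|K$ is a finitely generated extension of transcendence degree one, and $K$ need not be its full constant field. For a finite non-empty set $S$ of places, $\O_S$ is the ring of $S$-integers. If $F'|F$ is finite, $\O'$ denotes the integral closure of $\O_S$ in $F'$. Put
\[
d(F,S):=\min\{[F':F] : \O' \text{ is generated by its units}\},
\]
and let $\Delta(K)$ be the supremum of $d(F,S)$ over all $F|K$ and all $S$. Geometrically, $d(F,S)$ is the least degree of a normal finite cover of $\Spec\O_S$ that is very affine in the sense of \cite{Tevelev}. The degree of imperfection $e=e(K)\leq\infty$ is defined by $[K:K^p]=p^e$ in characteristic $p$, and is $0$ in characteristic $0$.

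\begin{theorem}\label{main}
Let $K$ be an infinite field. Then
\[
\Delta(K)\leq\max\{4,\,e+2\},
\]
and separable extensions suffice. Equality holds in each of the following cases:
\begin{enumerate}[(a)]
\item $e\geq 2$;
\item $K$ is finitely generated over its prime field;
\item $K$ has characteristic other than $2$ and has a biquadratic extension;
\item $K$ has characteristic $0$ and infinite transcendence degree over $\Q$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{charp}
Let $K$ be any field of characteristic $p>0$.
\begin{enumerate}[(a)]
\item For all $F|K$ and $S$ there is a finite separable extension $F'|F$, unramified outside $S$, such that $\O'$ is generated by its units.
\item If $F$ has genus $g$ and full constant field $\F_q$, then
\[
d(F,S)\leq p\lceil\log_q(2g+2)\rceil+5p+1 .
\]
For fixed $q$ and every large $g$ there are such $F$ and $S$ with $d(F,S)\geq\sqrt{\log_q g}-1$.
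\end{enumerate}
\end{theorem}

Thus $d(F,S)$ is always finite, and \emph{$\Delta(K)$ is finite if and only if $K$ is infinite and $e(K)$ is finite}. Two questions remain open. For the infinite fields not covered by (a)--(d), such as $\ol{\Q}$ and algebraically closed fields of positive characteristic, we only show that $\Delta(K)\in\{3,4\}$. We also do not close the gap between the two bounds in Theorem \ref{charp}(b).

For the upper bound we replace Frei's tower by a single equation $x(x+t_1)\cdots(x+t_n)=c$, where the $t_i$ generate $\O_S$. Such equations are a classical source of explicit units \cite{ABC}. For the lower bounds we let $S$ consist of one place, so that an extension of degree $d$ has at most $d-1$ independent units. These arguments occupy Section \ref{aux}. Most of the work goes into case (d), where no arithmetic obstruction is available. In Section \ref{cubic} we exclude cubic extensions of a suitable curve by degenerating them. Section \ref{proofs} completes the proofs.

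\section{Auxiliary results}\label{aux}

Since non-zero constants are units, it is enough to generate $\O'$ by units as a $K$-algebra. A regular finite free $\O_S$-algebra is a product of Dedekind domains, each of which is the integral closure of $\O_S$ in its field of fractions. It therefore suffices to construct such an algebra, of small rank, that is generated by units.

In characteristic $p$ one can use $p$-th powers to avoid all ramification. This device goes back to Abhyankar; compare \cite{Kedlaya}.

\begin{lemma}\label{etale}
Let $K$ have characteristic $p>0$, and let $\O_S=K[t_1,\dots,t_n]$. Then there is a separable extension $F'|F$ of degree at most $pn+1$, unramified outside $S$, such that $\O'$ is generated by its units.
\end{lemma}

\begin{proof}
Put $f:=x\prod_i(x^p+t_i)-1$. The $K$-algebra $\O_S[x]/(f)$ is generated by the units $x$ and $x^p+t_i$. It is \'etale over $\O_S$, because $f'=\prod_i(x^p+t_i)$ is a unit in it.
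\end{proof}

\begin{proposition}\label{construction}
Let $K$ be infinite, and let $\O_S=K[t_1,\dots,t_n]$. Then there is a separable extension $F'|F$ of degree at most $n+1$ such that $\O'$ is generated by its units.
\end{proposition}

\begin{proof}
For $(a,c)\in K^n\times K^\times$ put
\[
u_0:=x,\qquad u_i:=x+t_i+a_i\quad(1\leq i\leq n),\qquad f:=u_0u_1\cdots u_n-c .
\]
The $K$-algebra $R:=\O_S[x]/(f)$ is generated by the units $u_i$. Suppose that $R$ is not regular. Then $f$ lies in the square of a maximal ideal of the regular ring $\O_S[x]$. Hence $f$ and $df$ vanish at a $\ol K$-point, lying over a $\ol K$-point $Q$ of $\Spec\O_S$. At this point,
\begin{equation}\label{singular}
\sum_{i=0}^n u_i^{-1}=0,\qquad \sum_{i=1}^n u_i^{-1}\,dt_i=0\ \text{ in }\ \Omega_{\O_S|K}\otimes_Q\ol K .
\end{equation}
The last space is non-zero and is spanned by the $dt_i$. For each $Q$, therefore, \eqref{singular} imposes at least two independent linear conditions on the $u_i^{-1}$. So the solutions $(Q,u)$ of \eqref{singular} form a constructible subset of $\Spec\O_S\times\Gm^{n+1}$ of dimension at most $n$. Since $a_i=u_i-u_0-t_i(Q)$ and $c=\prod u_i$, the pairs $(a,c)$ for which $R$ is not regular lie in a proper subvariety of $\A^{n+1}$.

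The discriminant of $f$ is a non-zero polynomial in $(a,c)$, as one sees by putting $c=0$. Since $K$ is infinite, we can choose $(a,c)$ so that $R$ is regular and $f$ is separable.
\end{proof}

Next we bound the number of generators. Part (a) is the usual projection argument; see \cite{Srinivas} for a general version.

\begin{lemma}\label{generators}
Let $K$ be the full constant field of $F$. Then $\O_S$ is generated as a $K$-algebra by
\begin{enumerate}[(a)]
\item $\max\{3,e+1\}$ elements, if $K$ is infinite and $e<\infty$;
\item $\lceil\log_q(2g+2)\rceil+5$ elements, if $K=\F_q$ and $F$ has genus $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) All fibres of $\Omega_{\O_S|K}$ have dimension at most $e+1$, and almost all have dimension at most $\max\{1,e\}$. This is clear for $e=0$. For $e\geq1$, the first bound follows from the exact sequence
\[
P/P^2\to\Omega_{\O_P|\F_p}\otimes\kappa\to\Omega_{\kappa|\F_p}\to0,
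\]
where $\kappa$ is the residue field of the place $P$, since $e(\kappa)=e$. For the second, note that an element of $K\sm K^p$ is not in $F^p$. So $\Omega_{F|K}$ is a proper quotient of the $(e+1)$-dimensional space $\Omega_{F|\F_p}$.

Now embed $\Spec\O_S$ in $\A^N$, with $N>\max\{3,e+1\}$. Its secant directions, tangent directions and points at infinity over $\ol K$ lie in a subvariety of $\PP^{N-1}$ of dimension at most $\max\{2,e\}<N-1$. Projection along a $K$-rational direction outside this subvariety is finite, and injective on geometric points and tangent spaces. It is thus a closed immersion into $\A^{N-1}$, and we repeat the argument.

(b) Choose a separating element $t$ whose set of poles is $S$, as in \cite[Section 3]{FreiII}, and $t_1\in\O_S$ with $F=K(t,t_1)$. Then $K[t,t_1]$ contains a non-zero ideal $\mathfrak c$ of $\O_S$. The algebra $\O_S/\mathfrak c$ is a product of truncated polynomial rings over residue fields $\kappa(P)$. It is generated by $\prod\kappa(P)$ and one more element.

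Put $m:=\lceil\log_q(2g+2)\rceil+2$. By Weil's bound, $F$ has at most $(2g+2)q^j\leq q^{j(m-1)}$ places of degree $j$. The space $\A^m$ has at least $q^{j(m-1)}$ closed points of degree $j$, namely those whose first coordinate is a fixed generator of $\F_{q^j}$. So $\prod\kappa(P)$ has $m$ generators, and $\O_S$ has $m+3$.
\end{proof}

All our lower bounds start from the following observation.

\begin{lemma}\label{few}
Let $S=\{P\}$ and $[F':F]=d$, and assume that $\O'$ is generated by its units. Let $K'$ be the full constant field of $F'$, and let $s\leq d$ be the number of places above $P$. Then $\O'=K'[u_1^{\pm1},\dots,u_{s-1}^{\pm1}]$ for some units $u_i$. If $\deg P=1$, then $\Spec\O'$ is isomorphic to a locally closed subscheme of $\A^{d-1}_K$.
\end{lemma}

\begin{proof}
The group $\O'^\times/K'^\times$ embeds in the group of divisors of degree zero supported above $P$, so it is free of rank at most $s-1$. If $\deg P=1$, then $s[K':K]\leq d$. Hence $K'[u_1,\dots,u_{s-1}]$ is generated over $K$ by $([K':K]-1)+(s-1)\leq d-1$ elements.
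\end{proof}

In particular, $d\leq 2$ forces $\O'=K'[u^{\pm1}]$. An elliptic curve with one point removed therefore shows that $\Delta(K)\geq3$ for every $K$.

\begin{proposition}\label{imperfect}
If $m$ is an integer with $1\leq m\leq e(K)$, then $\Delta(K)\geq m+2$.
\end{proposition}

\begin{proof}
Choose $p$-independent elements $a_1,\dots,a_m$ of $K$. By Hensel's lemma, the equations
\[
y_i^p-a_i+t^2(y_i+a_i)=0
\]
have solutions $y_i\in K[[t-1]]$. Put $F:=K(t,y_1,\dots,y_m)$, and let $S$ consist of the place of degree one given by $F\subseteq K((t-1))$. Let $F'$ be as in Lemma \ref{few}, and let $P'$ be a zero of $t$ in $F'$, with residue field $\kappa$. Then $\O_{P'}=R/I$, where $R$ is the local ring of a closed point of $\A^{d-1}_K$. As $\O_{P'}$ is regular of dimension one, $I$ has $d-2$ generators.

Lift $t$ and the $y_i$ from $\O_{P'}$ to $R$. The left-hand sides of our equations become elements $h_i\in I$. The linear map
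\[
I\otimes\kappa\to\Omega_{R|\F_p}\otimes\kappa=(\Omega_{K|\F_p}\otimes\kappa)\oplus\kappa^{d-1}
\]
given by differentiation sends $h_i$ to $-da_i$. These images are linearly independent, so $m\leq d-2$.
\end{proof}

\begin{proposition}\label{parity}
Let $F$ be the function field of a smooth projective geometrically connected curve over $K$, and let $S=\{P\}$. If $d(F,S)\leq3$, then the canonical class $\omega$ is a square in $\Pic\O_S$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{few}. If $d\leq2$, then $\O'=K'[u^{\pm1}]$. So $F$ has genus zero and $\deg P\leq[K':K]\leq2$, whence $\omega$ is trivial in $\Pic\O_S$.

If $d=3$, then $\O'$ is the quotient of a Laurent polynomial ring in two variables over $K'$ by a principal ideal. Its dualizing module is therefore free; that is, $\operatorname{Hom}_{\O_S}(\O',\omega)\cong\O'$. Taking determinants over $\O_S$ gives $\omega^3\cong(\det\O')^2$.
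\end{proof}

\section{Excluding cubic extensions}\label{cubic}

Over an algebraically closed field $\Pic\O_S$ is divisible, so Proposition \ref{parity} gives nothing. This section proves the following result.

\begin{proposition}\label{generic}
Let $K$ be algebraically closed, of characteristic $0$ and of infinite transcendence degree over $\Q$. Then there are a function field $F|K$ and a place $\infty$ with $d(F,\{\infty\})\geq4$.
\end{proposition}

A cubic extension would give a curve in $\Gm^2$ that is partitioned into triples of points. We show that the partition extends to an open subset of $\Gm^2$, and that this forces $\infty$ to be a higher Weierstrass point.

In this section, points are $K$-points, and $k$, $k'$ denote algebraically closed subfields of $K$ of finite transcendence degree. We use two classical facts.

\begin{enumerate}[(I)]
\item For every $n$, some moduli space $M_g$ over $\ol\Q$ contains a complete subvariety of dimension $n$. This is Kodaira's construction; see \cite[Section 2.C]{HM} and also \cite{Choi}.
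\item A section of a smooth projective family of curves of genus $g\geq2$ over a smooth projective curve $B$ has negative self-intersection, unless the induced map $B\to M_{g,1}$ is constant \cite{Arakelov}.
\end{enumerate}

Take $n=55$ in (I), so that $g\geq20$. Pass to a finite cover that carries a family of curves, and then to the total space of this family. This gives a projective variety $V$ over $\ol\Q$ of dimension $56$, with a family of smooth pointed curves such that $V\to M_{g,1}$ is finite. Let $(\ol X,\infty)$ be the fibre over a point of $V$ that is generic over $\ol\Q$. Put $X:=\ol X\sm\{\infty\}$ and $F:=K(X)$.

Assume that $d(F,\{\infty\})\leq3$. By Lemma \ref{few}, there is a finite cover $\pi:X'=\Spec\O'\to X$ of degree three such that $X'$ is a closed curve in $T:=\Gm^2$, and the character group $M$ of $T$ maps isomorphically onto $\O'^\times/K^\times$. All units on $X$ are constant, so after scaling the coordinates every character has norm $1$.

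A \emph{triple} is a point $P_1+P_2+P_3$ of the affine variety $\Sym^3T$ with $P_1P_2P_3=1$. The triples form a variety of dimension four. The map $\tau:Q\mapsto\pi^*Q$ is a finite injective morphism from $X$ to this variety.

\begin{lemma}\label{seven}
There is a field $k$ such that the smallest $k$-variety $Y$ containing $\tau(X)$ has dimension at least two, and $\tau(X)$ contains seven independent generic points of $Y$ over $k$.
\end{lemma}

\begin{proof}
Let $\eta_1,\eta_2,\dots$ be independent generic points of $\tau(X)$ over a finitely generated field of definition. Let $\delta_j$ be the transcendence degree of $\eta_j$ over $\Q(\eta_1,\dots,\eta_{j-1})$. By symmetry, $4\geq\delta_1\geq\delta_2\geq\dots\geq1$.

Suppose that none of the values $4,3,2$ occurs seven times. Then $\delta_{19}=1$, so $\tau(X)$ is defined over the algebraic closure of $\Q(\eta_1,\dots,\eta_{18})$. This field has transcendence degree at most $6(4+3+2)=54$. But the normalization $X$ of $\tau(X)$ cannot be defined over such a field. Hence $\delta_{j+1}=\dots=\delta_{j+7}\geq2$ for some $j$, and we take for $k$ the algebraic closure of $\Q(\eta_1,\dots,\eta_j)$.
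\end{proof}

Let $Y':=\{(y,P): y\in Y,\ P\in y\}$, with projection $\phi:Y'\to T$. This is the closure of $X'$ over $k$, so it is irreducible and $k(Y')\subseteq F'$. The following properties hold, and they persist when $k$ is enlarged.

\begin{enumerate}[(i)]
\item The map $\phi$ is dominant. Otherwise $X'$ would be defined over $k$. By the de Franchis--Severi theorem, $F'$ has only finitely many subfields of genus at least two over $K$. So $\tau(X)$ would be defined over $k$ as well, and $Y$ would be a curve.
\item A non-trivial character takes three different values on a generic triple of $Y$. Indeed, it does not lie in $F$, so it generates $F'|F$.
\item A character that is an $n$-th power in $k(Y')$ is an $n$-th power in $M$. Indeed, its $n$-th root is a unit of $\O'$.
\end{enumerate}

A \emph{line} is the image $C$ of a non-constant morphism $\A^1\to Y$. Its preimage $C'\subseteq Y'$ has at most three places at infinity. A curve in $T$ has at least two places at infinity, and it has exactly two only if it is a \emph{coset} of a subtorus. So exactly one component of $C'$ has non-constant image in $T$. We write $\Gamma_C$ for the closure of this image, and call $C$ \emph{non-degenerate} if $\Gamma_C$ is not a coset. Every triple of $C$ has at least two points on $\Gamma_C$, counted with multiplicity. By (ii), a line through a generic point of $Y$ is therefore non-degenerate.

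If $C$ is non-degenerate, then $\Gamma_C$ has three places at infinity, and $C'$ is irreducible and finite over $\Gamma_C$. No non-trivial character is constant on $\Gamma_C$, and comparing ranks gives:

\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item Every unit on the normalization of $\Gamma_C$ has a positive power that is a constant multiple of a character.
\end{enumerate}

\begin{lemma}\label{lines}
Let $C$ be a non-degenerate line, and let $\Sigma=\infty_1+\infty_2+\infty_3$ be the divisor at infinity on the smooth projective model of $\Gamma:=\Gamma_C$.
\begin{enumerate}[(a)]
\item The triples of $C$ are the finite fibres of a function $t$ on this model with polar divisor $\Sigma$.
\item Let $C^*\neq C$ be another line with $\Gamma_{C^*}=\Gamma$, with function $t^*$. Then the numbers $\lambda_i:=(t^*/t)(\infty_i)$ are not all equal, and their ratios are roots of unity. Moreover, $\Gamma$ has geometric genus at most one, and it is defined over a field of transcendence degree at most three over $\Q$.
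\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $s$ be a coordinate on the normalization $\A^1$ of $C$. For $c\in K$, the norm $t_c$ of $s-c$ from $C'$ to $\Gamma$ has polar divisor $\Sigma$, and its zeros form the triple with parameter $c$. The function $t_c/t_0$ takes the value $1$ on $\Sigma$. So $t_c-t_0$ has no poles and is a constant. This constant is a non-constant polynomial in $c$, and we can take $t:=t_0$.

(b) The functions $1,t,t^*$ are linearly independent. So the $\lambda_i$ are not all equal, and $\ell(\Sigma)\geq3$, which bounds the genus by one. Let $y,y^*$ be the zero divisors of $t,t^*$. For a unit $v$, write $v(y)$ for the product of its values on $y$. Weil reciprocity gives
\begin{equation}\label{weil}
v(y^*)/v(y)=\prod_{i=1}^3\lambda_i^{\ord_{\infty_i}v}.
\end{equation}
The left-hand side is $1$ for every character, so the $\lambda_i/\lambda_j$ are roots of unity. Finally, the classes $\infty_i-\infty_j$ are torsion, so the pointed curve has at most one modulus. The two coordinates of $T$ are determined by their divisors up to one constant each.
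\end{proof}

The next lemma is the main step, and the only place where we use the completeness of $V$. The argument is in the spirit of Mori's bend-and-break method.

\begin{lemma}\label{degeneration}
For arbitrary $y_1,\dots,y_6\in Y$ there are lines $C_i\ni y_i$ such that the following holds whenever $C_i$ is non-degenerate.
\begin{enumerate}[(a)]
\item For every $j$, the curves $\Gamma_{C_i}$ and $\Gamma_{C_j}$ are equal or disjoint.
\item If $y_j\neq y_i$ and these triples have a common point, then $C_j\neq C_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a degenerating family.} Embed $\Sym^3T$ in $\A^N$ over $\Q$. For large $n$, the map $\tau$ is a point of the vector bundle $E\to V$ whose fibres are the $N$-th powers of the Riemann--Roch spaces $L(n\infty)$. Let $\ol E$ be the projective completion of $E$. Write $\eta_1,\dots,\eta_7$ for the points given by Lemma \ref{seven}, and let $Z\subseteq\ol E\times Y^6$ be the closure over $k$ of the point $(\tau,\eta_1,\dots,\eta_6)$.

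Since $\eta_7\in\tau(X)$ and $\dim Y\geq2$, the point $\tau$ is not algebraic over $k(\eta_1,\dots,\eta_6)$. So the fibre of $Z\to Y^6$ over $(\eta_1,\dots,\eta_6)$ contains a complete curve through $\tau$. Suppose that this curve lies in $E$. Then it has non-constant image in $V$, and the corresponding family of curves carries a non-constant function with poles only along the marked section. The section thus has non-negative self-intersection, contrary to (II). Hence the image of $Z\sm(E\times Y^6)$ in $Y^6$ contains a generic point. Being closed, it is all of $Y^6$.

Choose a point of $Z\sm(E\times Y^6)$ over $(y_1,\dots,y_6)$, and join it to $(\tau,\eta_1,\dots,\eta_6)$ by an irreducible curve in $Z$. The generic point of this curve is generic in $Z$ over $k$, so it also comes from a triple cover embedded in $T$. After a finite base change and shrinking, we obtain:
\begin{itemize}
\item a smooth affine curve $B$, a point $0\in B$, and a function $\varepsilon$ on $B$ with divisor $[0]$;
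\item a smooth projective family $\X\to B$ with a section $\sigma$;
\item over $B\sm\{0\}$, a family of smooth closed curves $X'_b\subseteq T$ with triple covers $X_b'\to\X_b\sm\sigma$.
\end{itemize}
The fibres of these covers define a rational map $\X\dashrightarrow Y$, which we again call $\tau$. It has a pole along $\X_0$, and each $y_i$ is a limit of its values as $b\to0$. Put $\ol T:=\PP^1\times\PP^1$. After shrinking $B$ and blowing up points over $0$, we may assume that $\tau$ is a morphism $\X\to\Sym^3\ol T$. Now $\X_0$ is a tree of smooth curves, and its only irrational component is mapped outside $Y$.

\emph{Step 2: the lines.} For a component $A$ of $\X_0$, let $a\in A$ be the point through which the tree joins $A$ to $\sigma$. Let $\X_A$ be the connected component of $\X_0\sm\{a\}$ that contains $A\sm\{a\}$. We have the following maximum principle.
\begin{quote}
$(*)$ A function $h$ that is regular outside $\sigma\cup\X_0$ and has no pole along $A$ is regular on $\X_A$.
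\end{quote}
Indeed, let $D$ be the sum of those polar components of $h$, with their multiplicities, that lie in $\X_A$. It is disjoint from the rest of the polar divisor, so $D\cdot\operatorname{div}h=0$ gives $D^2\geq0$. The intersection form is negative definite on the components of $\X_0$ other than $A$. Hence $D=0$.

If $\tau(A)$ is a curve that meets $Y$, then $A$ is rational, and $(*)$ shows that $\tau(\X_A)=\tau(A\sm\{a\})$ is a line. Each $y_i$ lies on the connected curve $\tau(\X_0)$. So it lies on a line $C_i$ that comes in this way from a component $A_i$.

\emph{Step 3: the limit in the torus.} The normalization $\X'$ of $\X$ in the cubic extension maps to $\ol T$, and the fibre over $z\in\X$ maps onto the support of $\tau(z)$. Let $\U\subseteq\X'$ be the preimage of $T$, and let
\[
\U\to\G\to T\times B
\]
be the Stein factorization of the proper map $\U\to T\times B$. Then $\G_b=X_b'$ for $b\neq0$.

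Suppose that $A$ gives a non-degenerate line $C$. Then no point of $\tau(a)$ lies in $T$, so the preimage of $\X_A$ is open and closed in $\U_0$. Its image $\G_A$ is open and closed in $\G_0$, and every component of $\G_A$ maps onto $\Gamma_C$. Since $Y$ is affine, $\tau$ descends to $\G_A$.

We claim that every component of $\G_0$ either lies in such a $\G_A$ or maps onto a coset. The given component lies over some $A$. Extend its valuation to a valuation $\nu$ of the Galois closure of the cubic extension. Write the generic triple as $P_1+P_2+P_3$, where $P_1$ reduces to the generic point of the image of the component. Then
\[
\nu(u(P_1))=0,\qquad \nu(u(P_2))=-\nu(u(P_3))\qquad(u\in M).
\]
If all these numbers vanish, then $A$ gives a line $C$, the image of our component is $\Gamma_C$, and the claim holds.

Otherwise there are $u,w\in M$ and $m>0$ with $w\neq1$, $\nu(w(P_2))=0$ and $\nu(\varepsilon^mu(P_2))=0$. For $j\in\Z$ put $h_j:=\varepsilon^m\Tr(uw^j)$. Only the term of $P_2$ has a non-zero residue, so $h_j|_A=h_0|_A\cdot\ol w^{\,j}$, where $\ol w$ is the residue of $w(P_2)$ and $h_0|_A\neq0$. By $(*)$, all these functions are regular on $A\sm\{a\}$. So $\ol w$ has no zeros or poles there, and is constant. The same argument applies to $w(P_3)$. Hence the residue of $w(P_1)$ is constant, and the image is a coset. This proves the claim.

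\emph{Step 4: double points.} The scheme $\G\times_B\G$ has pure dimension three. The locus of pairs with the same image in $T$ is defined by two equations, so it has no isolated points. Over $b\neq0$ it is the diagonal, because $X_b'$ is embedded in $T$. Therefore any pair $(z,z^*)$ of distinct points of $\G_0$ with the same image lies on a curve in $\G_0\times_T\G_0$. As $\G_0\to T$ is finite, some component through $z$ and some component through $z^*$ have the same image.

For (a), suppose that $\Gamma_{C_i}\neq\Gamma_{C_j}$ have a common point $P$. Choose $z\in\G_{A_i}$ over $P$, and choose $z^*$ over $P$ on a component with image $\Gamma_{C_j}$. By Step 3, the components with image $\Gamma_{C_i}$ are disjoint from all others. So every component through $z$ has this image, and no component through $z^*$ does. This is a contradiction.

For (b), suppose that $C_i=C_j$, and let $P$ be a common point of $y_i$ and $y_j$. Choose $z\in\G_{A_i}$ and $z^*\in\G_{A_j}$ over $P$ with $\tau(z)=y_i\neq y_j=\tau(z^*)$. The curve through $(z,z^*)$ shows that infinitely many points lie in two different triples of $C_i$. This contradicts Lemma \ref{lines}(a).
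\end{proof}

\begin{lemma}\label{open}
The map $\phi:Y'\to T$ is an open immersion.
\end{lemma}

\begin{proof}
By Zariski's main theorem it is enough to show that $\phi$ is birational and has finite fibres. If $\phi$ is injective, this follows from (i). Otherwise there are triples $y_1\neq y_2$ in $Y(k)$ with a common point. Apply Lemma \ref{degeneration} to them and to four independent generic points $y_3,\dots,y_6$.

If $C_1$ and $C_2$ are non-degenerate, they are distinct and $\Gamma_{C_1}=\Gamma_{C_2}$, so Lemma \ref{lines}(b) applies. If not, we may assume that $\Gamma_{C_1}$ is a coset. In both cases $\Gamma_{C_1}$ has an equation $f$ over a field $k'$ of transcendence degree at most three over $k$. One of $y_3,\dots,y_6$ is still generic over $k'$. Call it $y$, let $C$ be its line, and put $\Gamma:=\Gamma_C$. We replace $k$ by $k'$ and choose $P\in y$. Then $(y,P)$ is generic in $Y'$, the point $P$ is generic in $T$, and $C$ is non-degenerate.

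Since $P\notin\Gamma_{C_1}$, Lemma \ref{degeneration}(a) shows that $f$ is a unit on $\Gamma$. By (iv), some function $\rho=f^n/u$ with $n\geq1$ and $u\in M$ is constant on $\Gamma$. It is defined over $k$ and is not constant on $T$, so $\rho(P)\notin k$. Thus $\Gamma$ is the component through $P$ of a generic fibre of $\rho$. In particular, $\Gamma$ is smooth, contains no $k$-point, and is stable under $\operatorname{Aut}(K|k(P))$. This group fixes each place $\infty_i$ of $\Gamma$, since the places are distinguished by the orders of the characters.

\emph{Birationality.} We must show that $y$ is rational over $k(P)$. Suppose that $y^*:=\alpha y\neq y$ for some $\alpha\in\operatorname{Aut}(K|k(P))$. Both triples contain $P$, so $C^*:=\alpha C$ differs from $C$, by Lemma \ref{lines}(a). Choose $t$ with zero divisor $y$, put $t^*:=\alpha t$, and define $\lambda_i$ as in Lemma \ref{lines}(b). The genus of $\Gamma$ is one or zero.

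In genus one, let $\theta\neq0$ be a holomorphic differential, and let $r_i\neq0$ be the residue of $t\theta$ at $\infty_i$. The residue theorem gives $\sum r_i=\sum\lambda_ir_i=0$. These equations are independent and have coefficients in $k$ after scaling. So $(r_1:r_2:r_3)$ is fixed by $\alpha$. But $\alpha$ sends this point to $(\lambda_1r_1:\lambda_2r_2:\lambda_3r_3)$. Hence the $\lambda_i$ are all equal, a contradiction.

In genus zero, let $v$ be the function with divisor $\infty_i-\infty_j$ and $v(P)=1$. It is defined over $k(P)$, so $v(y)\in k(y,P)\cong k(Y')$. By (iv), $v^n=u/u(P)$ for some $n\geq1$ and $u\in M$, whence $v(y)^n=u(P)^{-3}$. By (iii), $v(y)\in k(P)$. Thus $v(y^*)=v(y)$, and \eqref{weil} gives $\lambda_i=\lambda_j$ for all $i,j$. This is again a contradiction.

\emph{Finite fibres.} Let $G\subseteq T$ be the set where $\phi^{-1}$ is not defined. The map $\phi$ is an isomorphism over $T\sm G$. Since $Y'$ is affine, $G$ is the zero set of a single function $h$ over $k$. By Zariski's main theorem, every non-empty fibre over a point of $G$ has positive dimension. As $Y'$ is an irreducible surface, $G\cap\phi(Y')$ is a finite set of $k$-points. The curve $\Gamma$ lies in $\phi(Y')$, so it misses $G$.

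By (iv), some $h^n/u$ with $n\geq1$ is constant on $\Gamma$. It is then constant on the generic triple $y$, and hence on every triple of $Y$. So a triple of $Y$ that meets $G$ is contained in the finite set $G\cap\phi(Y')$. There are only finitely many such triples, and $\phi$ has finite fibres.
\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
We identify $Y'$ with an affine open subset of $T$ containing $X'$. Each $P\in Y'$ lies in a unique triple $P+P'+P''$ of $Y$. Let $J\subseteq K[Y']$ be the ideal generated by the regular functions
\[
P\mapsto\bigl(h(P)-h(P')\bigr)\bigl(h(P)-h(P'')\bigr),\qquad h\in K[T].
\]
Their restrictions to $X'$ are the differents of the elements of $\O'$. So $J\O'$ is the different $\D$ of $\pi$.

If $P$ is a simple point of its triple, then $J$ is the unit ideal at $P$. Suppose that $P$ is a double point. In the formal neighbourhood of $P$, the triple of $z$ has the form $z+\iota(z)+\beta(z)$, where $\iota$ is an involution and $\beta$ maps to the formal neighbourhood of the simple point. Each point lies in only one triple, so $\beta$ is a double cover of smooth germs with involution $\iota$. By purity of the branch locus, $\iota$ is a reflection. Locally, $J$ is the ideal of its fixed curve, and is therefore principal. At the remaining points the triple is $3P$. Then $P^3=1$, so there are at most nine such points.

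Since $K[Y']$ is factorial, $J$ is the product of a principal ideal and an ideal $J_1$ that vanishes at no more than nine points. The ideal $J_1\O'$ divides $\D$, and all exponents in $\D$ are at most two. So the ramification divisor of $\pi$ is linearly equivalent on $X'$ to an effective divisor of degree at most $18$.

Let $W$ be a canonical divisor of $\ol X$. The canonical class of the smooth curve $X'\subseteq T$ is trivial. Pushing the Hurwitz formula forward to $X$, we find an effective divisor $D$ with $\deg D\leq18$ and
\[
3W+D\sim(6g-6+\deg D)\,\infty\quad\text{on }\ol X .
\]
Hence $\ell((6g+12)\infty-3W)>0$, and the Riemann--Roch theorem gives
\[
\ell(4W-(6g+12)\infty)>g-19=\ell(4W)-(6g+12)\geq0 .
\]
So $\infty$ is a Weierstrass point of the linear system $|4W|$. In characteristic $0$ there are only finitely many such points. But $\infty$ was chosen generic over a field of definition of $\ol X$. This contradiction proves the proposition.
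\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{charp}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{charp}]
Part (a) is Lemma \ref{etale}. Together with Lemma \ref{generators}(b), it gives the upper bound in (b).

By \cite[Theorem 1.1]{EHKPWZ}, there is a constant $c_q>0$ such that for every large $g$, some function field of genus $g$ with full constant field $\F_q$ has $N\geq c_qg$ places of degree one. Let $S$ consist of one of them, and put $d:=d(F,S)$. Above each of the other $N-1$ places lies a closed point of $\Spec\O'$ of degree at most $d$ over $\F_q$. By Lemma \ref{few}, these are distinct closed points of $\A^{d-1}$. Hence
\[
c_qg-1\leq d\,q^{d(d-1)}\leq q^{d^2},
\]
which gives the lower bound for large $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Finite extensions of $K$ have the same degree of imperfection, so for the upper bound we may assume that $K$ is the full constant field. If $e<\infty$, the bound follows from Proposition \ref{construction} and Lemma \ref{generators}(a). If $e=\infty$, a separable extension is supplied by Lemma \ref{etale}.

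Case (a) follows from Proposition \ref{imperfect}. In the other cases it now suffices to find $F$ and $S$ with $d(F,S)\geq4$.

(b) The field $K$ has a discrete valuation with finitely generated residue field. An unramified quadratic extension, inert at this valuation, and a uniformizer define a quaternion division algebra. So there is a smooth conic over $K$ without rational points. Its Picard group is generated by the canonical class, which has degree $-2$. Since $K$ is Hilbertian, a separable map of degree four from the conic to $\PP^1$ has a fibre that is a single place $P$ of degree four. For $S=\{P\}$, the group $\Pic\O_S$ has order two and is generated by $\omega$. Proposition \ref{parity} applies.

(c) Let $K(\sqrt a,\sqrt b)$ be biquadratic, and let $P$ be one of the two rational points at infinity of the genus two curve
\[
y^2=(x^2-a)(x^2-b)(x^2-ab).
\]
Suppose that $\omega$ is a square in $\Pic\O_{\{P\}}$. Then a canonical divisor is equivalent to $2D+mP$ for some $K$-rational divisor $D$. Comparing degrees shows that $m$ is even, so there is a $K$-rational theta characteristic. The theta characteristics correspond, Galois equivariantly, to the partitions of the six roots into two sets of odd size.

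No root is rational, so no partition of type $1+5$ is stable. The non-trivial automorphisms change exactly two of the signs of $\sqrt a,\sqrt b,\sqrt{ab}$. Every set of three roots is therefore sent by one of them to a set that is neither itself nor its complement. So no partition is stable, and Proposition \ref{parity} applies.

(d) Apply Proposition \ref{generic} to $\ol K$. The resulting pointed curve is defined over a finite extension $K_1$ of $K$. Let $F$ be its function field over $K_1$, and let $S=\{\infty\}$. If $[F':F]\leq3$ and $\O'$ were generated by its units, then each factor of the regular ring $\O'\otimes_{K_1}\ol K$ would be generated by its units as well. This contradicts Proposition \ref{generic}.
\end{proof}

\end{document}
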